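\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Br}{Br}

\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ok}{\overline{k}}
\newcommand{\La}{\Lambda}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\twist}[1]{#1\{\tau\}}
\newcommand{\tps}[1]{#1\{\!\{\tau\}\!\}}
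\newcommand{\ls}[2]{#1(\!(#2)\!)}
\newcommand{\abs}[1]{\left|#1\right|}

\title[Endomorphism algebras of non-isotrivial Drinfeld modules]{A short proof of the classification of endomorphism algebras of non-isotrivial Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Papikian recently determined the endomorphism algebras of non-isotrivial Drinfeld modules of given rank in special
characteristic. We give a short proof of his theorem, based on the first properties of Drinfeld modules and on the Brauer
groups of local and global fields. It uses neither the Honda--Tate theorem nor the structure of endomorphism algebras over
finite fields. The proof also shows that if an algebra occurs, then each of its orders occurs as an endomorphism ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix a global function field $F$ over $\F_q$ and a place $\infty$ of $F$, and write $A$ for the ring of functions in $F$
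with no pole outside $\infty$. The endomorphisms of a Drinfeld $A$-module $\phi$, taken over an algebraic closure of the
base field, form an order $\End(\phi)$ in a finite-dimensional division algebra $\End^\circ(\phi)$ over $F$. One would like
to know which algebras arise when the rank $r$ and the characteristic of $\phi$ are prescribed.

The answer is classical in generic characteristic \cite{Drinfeld74, Gekeler83}. It is also classical when $\phi$ is
\textit{isotrivial}, that is, when it descends to a finite field after an extension of the base field
\cite{Drinfeld77, Gekeler91, Yu95}. For non-isotrivial $\phi$ in special characteristic, Pink showed that the subfields of
$\End^\circ(\phi)$ containing $F$ have degree less than $r$ \cite[Thm.~6.1]{PinkII}, and the full classification was
recently obtained by Papikian \cite{Papikian}. His is the only proof we know of. Our aim is to give a simpler one.

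\subsection{Main results}
Throughout the paper, $\fp$ is a nonzero prime of $A$ and $D$ is a finite-dimensional division algebra over $F$. We denote
its center by $Z$, and define $e$ and $d$ by
$$
[Z:F]=e,\qquad [D:Z]=d^2 .
$$
The following is the main theorem of \cite{Papikian}.

\begin{thmx}[Papikian]\label{thmA}
For $r\geq1$, the $F$-algebra $D$ is isomorphic to $\End^\circ(\phi)$ for some non-isotrivial Drinfeld module $\phi$ of
rank $r$ and characteristic $\fp$ precisely when:
\begin{enumerate}
\item $s=r/(ed)$ is an integer, and $[D:F]<r$;
\item exactly one place $\infty_Z$ of $Z$ lies over $\infty$;
\item $D$ is split outside $\{\infty_Z,\fp_Z\}$ for some place $\fp_Z$ of $Z$ over $\fp$;
\item $s\cdot\inv_{\infty_Z}(D)=-1/d$ in $\Q/\Z$.
\end{enumerate}
Under these conditions, such a $\phi$ exists over a finitely generated extension $K$ of $\F_q$.
\end{thmx}

In \cite[Thm.~6.2]{Papikian}, the possible endomorphism rings are characterized through embeddings into endomorphism rings
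over finite fields. Our proof shows that this places no condition on the order.

\begin{thmx}\label{thmB}
Assume (1)--(4), and let $\cO$ be any $A$-order in $D$. Then $\phi$ and $K$ in Theorem \ref{thmA} can be chosen so that
$\End_K(\phi)=\End(\phi)\cong\cO$ as $A$-algebras.
\end{thmx}

\subsection{Methods}
Papikian relates both directions of Theorem \ref{thmA} to Drinfeld modules over finite fields. He reaches a finite field by
repeated degeneration and returns by Tate uniformization, computing the resulting endomorphism ring with a theorem of
Gekeler \cite[Prop.~3.8]{Gekeler83}. He then classifies the subalgebras of endomorphism algebras over finite fields
\cite[\S7]{Papikian}. That step uses the structure theorem for these algebras, an analysis of the composita of $Z$ with
Frobenius fields, and the Honda--Tate theorem. Three observations allow us to omit that step, the induction on the
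transcendence degree, and Gekeler's theorem.

First, condition (3) can be read off from the Tate modules of $\phi$. They show that $s$ kills the invariants of $D$
outside two places. So does $d$, which is prime to $s$ by (4). Degeneration is then needed only for the inequality
$[D:F]<r$, and one degeneration suffices.

Second, there is no need to produce a Drinfeld module over a finite field $k$ and then look for $D$ among its
endomorphisms. Conditions (2)--(4) say that $D$ embeds into the division ring of fractions of $\twist{k}$ for a suitable
$k$, and any order of $D$ can then be conjugated into $\twist{k}$. This gives the module and the action of $D$ at once.

Third, we divide by a lattice of rank exactly $[D:F]$. The dimension of the endomorphism algebra of the quotient has to
divide this rank, so the algebra cannot be larger than $D$.

Several ideas are taken from \cite{Papikian}: deriving (4) from twisted Laurent series, the resulting congruence between
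ranks, the use of bad reduction, and the choice of an orbit of an order as the lattice. The last of these has a precedent
for abelian varieties in \cite{OortvdPut}, and dividing by a lattice is Drinfeld's construction
\cite[\S\S3, 7]{Drinfeld74}. The second observation adapts to $D$ the classical construction of a Drinfeld module with
given Frobenius; cf.\ \cite{Drinfeld77, Yu95}. The auxiliary lemmas are known in various forms and are attributed where
they appear. We prove all of them, and no result of \cite{Papikian} is assumed.

\subsection{Notation and conventions}
For $0\neq a\in A$, put $\deg(a)=\dim_{\F_q}A/aA$. If $a$ is nonconstant, this equals $[F:\F_q(a)]$. For a field
$K\supseteq\F_q$, we identify $\twist{K}$, where $\tau c=c^q\tau$, with the ring of $\F_q$-linear polynomials under
composition. Its left ideals are principal. It is contained in the domain $\tps{K}$ of twisted power series and, if $K$ is
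perfect, in the division ring $\ls{K}{\tau^{-1}}$, on which $-\deg_\tau$ is a valuation.

A \textit{Drinfeld module} over $K$ is a homomorphism of $\F_q$-algebras $\phi\colon A\to\twist{K}$, $a\mapsto\phi_a$, whose
image is not contained in $K$. Its \textit{characteristic} is the ideal of those $a$ for which $\phi_a$ has constant term
$0$. We write $\End_K(\phi)$ for the centralizer of $\phi(A)$ in $\twist{K}$, and put $\End(\phi)=\End_{\oK}(\phi)$ and
$\End^\circ(\phi)=\End(\phi)\otimes_AF$. We use the following facts from \cite[\S2]{Drinfeld74}; see also
\cite[Ch.~4]{Goss}.
\begin{itemize}
\item[(D1)] There is an integer $r\geq1$, the \textit{rank}, with $\deg_\tau\phi_a=r\deg(a)$ for all $a\neq0$.
\item[(D2)] For each nonzero prime $\fl$ other than the characteristic, $\End(\phi)$ acts $F_\fl$-linearly on the rational
Tate module $V_\fl(\phi)$, which has dimension $r$ over the completion $F_\fl$.
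\item[(D3)] $\End(\phi)$ is a finitely generated projective $A$-module, and $\End^\circ(\phi)$ is a division algebra.
\end{itemize}
These facts do not require $\F_q$ to be the full constant field of $F$.

Since $A$ is finitely generated, $\phi$ is isotrivial if and only if, for some $c\neq0$ in an extension of $K$, all
coefficients of $c\phi c^{-1}$ are algebraic over $\F_q$. The leading coefficients show that such a $c$ is algebraic over
$K$. So isotriviality is unaffected by extending $K$.

We write $B$ for the integral closure of $A$ in $Z$. It is a finitely generated projective $A$-module of rank $e$. If (2)
holds, we can speak of Drinfeld $B$-modules, and restriction to $A$ multiplies their rank by $e$.

\section{Central simple algebras}\label{sCSA}

We need four standard facts, for which see \cite[\S\S30--32]{Reiner}. All local and global fields are of positive
characteristic, and finite extensions need not be separable.
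\begin{itemize}
\item[(C1)] \textit{Local fields.} The map $\inv$ identifies the Brauer group with $\Q/\Z$. Extension of scalars to a field
of degree $m$ multiplies the invariant by $m$.
\item[(C2)] \textit{Global fields.} A Brauer class is determined by its local invariants, and their sum is $0$.
\item[(C3)] \textit{Index.} Over a local or global field, the index of a Brauer class equals its order.
\item[(C4)] \textit{A cyclic algebra.} For $N\geq1$ and $\pi=\tau^N$, the ring
$$
\Delta_N=\twist{\F_{q^N}}\otimes_{\F_q[\pi]}\F_q(\pi)
$$
is a central division algebra of degree $N$ over $\F_q(\pi)$. Its invariants are $1/N$ at the zero of $\pi$, $-1/N$ at the
pole of $\pi$, and $0$ elsewhere. Its completion at the pole is $\ls{\F_{q^N}}{\tau^{-1}}$.
\end{itemize}
The signs in (C4) fix the normalization of $\inv$, which agrees with that of \cite{Papikian}. Recall also that
$L\otimes_EE_v=\prod_{w\mid v}L_w$ for a finite extension $L/E$ of global fields and a place $v$ of $E$.

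The next lemma is a special case of the embedding criterion \cite[Thm.~1.3]{CFYu}, combined with (C3).

\begin{lem}\label{lemEmb}
Let $\Delta$ be a central simple algebra of degree $N$ over a local or global field $E$, and let $S$ be a central simple
algebra of degree $d$ over a finite extension $L$ of $E$. There is an $E$-algebra homomorphism $S\to\Delta$ if and only if
$s=N/([L:E]d)$ is an integer and
$$
s\,[S]=s\,[\Delta\otimes_EL]\quad\text{in }\Br(L).
$$
\end{lem}
\begin{proof}
A right $\Delta$-module of dimension $N^2$ over $E$ is free of rank one, so its endomorphism ring is $\Delta$. Hence a
homomorphism exists if and only if $S\otimes_E\Delta^\opp$ has a left module of dimension $N^2$ over $E$. This algebra is
central simple of degree $dN$ over $L$, with class $[S]-[\Delta\otimes_EL]$. If $i$ is its index, its simple module has
dimension $[L:E]\,dNi$ over $E$. This divides $N^2$ if and only if $s$ is an integer divisible by $i$. Now apply (C3).
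\end{proof}

Call an integer $r\geq1$ \textit{admissible} for $D$ if $s=r/(ed)$ is an integer and conditions (2)--(4) of Theorem
\ref{thmA} hold. Thus (1)--(4) say that $r$ is admissible and $r>[D:F]$. The following is the congruence of
\cite[Cor.~3.2]{Papikian}.

\begin{lem}\label{lemCong}
If $r$ is admissible for $D$, then the admissible integers are exactly the positive integers congruent to $r$ modulo
$[D:F]$.
\end{lem}
\begin{proof}
The invariant $\inv_{\infty_Z}(D)$ is killed by $d$ and has $-1/d$ as a multiple, so its order is $d$. Hence the solutions
$s$ of (4) form one class modulo $d$, and the numbers $eds$ form one class modulo $ed^2=[D:F]$. Conditions (2) and (3) do
not involve $r$.
\end{proof}

\section{Drinfeld modules with an action of $D$}\label{sAction}

We show that $D$ embeds into the endomorphism algebra of some Drinfeld module of rank $r$ and characteristic $\fp$ if and
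only if $r$ is admissible. Both directions use the following variant of \cite[Prop.~3.2]{Hayes} and
\cite[Prop.~4.3]{DevicPink}.

\begin{lem}\label{lemConj}
Let $K$ be perfect, and let $\cO$ be a subring of $\ls{K}{\tau^{-1}}$ with $\cO g\subseteq\twist{K}$ for some $g\neq0$.
Then $f^{-1}\cO f\subseteq\twist{K}$ for some nonzero $f\in\twist{K}$.
\end{lem}
\begin{proof}
Let $M$ be the left $\twist{K}$-submodule of $\ls{K}{\tau^{-1}}$ generated by $\cO$. The nonzero left ideal $Mg$ is
principal, so $M=\twist{K}f^{-1}$ for some $f\neq0$. From $1\in M$ we get $f\in\twist{K}$, and from
$f^{-1}\cO\subseteq M\cO=M$ we get $f^{-1}\cO f\subseteq\twist{K}$.
\end{proof}

\begin{prop}\label{propLocal}
Let $\phi$ be a Drinfeld module of rank $r$ and characteristic $\fp$ over a field $K$. If $D$ is an $F$-subalgebra of
$\End^\circ(\phi)$, then $r$ is admissible for $D$.
\end{prop}
\begin{proof}
We may take $K=\oK$ and regard $D$ as a subring of $\ls{K}{\tau^{-1}}$. Choose an $A$-order $\cO\subset D$ containing $B$.
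Being finitely generated over $A$, it is carried into $\End(\phi)$ by multiplication by a nonzero element of $\phi(A)$. So
Lemma \ref{lemConj} gives a homomorphism
$$
\rho\colon\cO\to\twist{K},\qquad \rho_u=f^{-1}uf .
$$
Comparing the highest and the lowest powers of $\tau$ in $f\rho_a=\phi_af$, we see that $\rho|_A$ has rank $r$ and
characteristic $\fp$.

\textit{Condition (2).} The valuation $-\deg_\tau$ defines a place $\infty_Z$ of $Z$ over $\infty$. No nonzero $b\in B$
vanishes there, because $\deg_\tau b=\deg_\tau\rho_b\geq0$. If $w$ were a second place over $\infty$, Riemann--Roch would
give a nonzero function vanishing at $\infty_Z$ with no pole outside $w$. Such a function lies in $B$, a contradiction.
Thus (2) holds, and $\rho|_B$ is a Drinfeld $B$-module of rank $r/e$. Its characteristic is a prime $\fp_Z$ over $\fp$.

\textit{Condition (4).} Fix a nonconstant $a\in A$, and write $\phi_a=\sum_{i=0}^Ng_i\tau^i$ with $N=r\deg(a)$. As in
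\cite[\S2]{YuST} and \cite[\S2]{Zywina}, we conjugate $\phi_a$ to $\tau^N$. For $y=\sum_{j\geq0}y_j\tau^{-j}$, the equation
$\phi_ay=y\tau^N$ reads
$$
g_Ny_j^{q^N}-y_j=-\sum_{i<N}g_i\,y_{j-N+i}^{q^i}\qquad(j\geq0),
$$
where $y_j=0$ for $j<0$. It can be solved recursively in $K$ with $y_0\neq0$. Then $u\mapsto y^{-1}uy$ maps $D$ into the
centralizer $\ls{\F_{q^N}}{\tau^{-1}}$ of $\tau^N$, and sends $a$ to $\pi=\tau^N$. Put $E=\F_q(a)$ and
$E_\infty=\ls{\F_q}{a^{-1}}$. By (2), $Z\otimes_EE_\infty$ is the field $Z_{\infty_Z}$, of degree $e\deg(a)$ over
$E_\infty$. Extending scalars gives a homomorphism of $E_\infty$-algebras
$$
D\otimes_ZZ_{\infty_Z}=D\otimes_EE_\infty\longrightarrow\ls{\F_{q^N}}{\tau^{-1}}.
$$
By Lemma \ref{lemEmb}, (C1) and (C4), the number $N/(e\deg(a)d)=r/(ed)=s$ is an integer, and
$$
s\cdot\inv_{\infty_Z}(D)=-\frac{s\,e\deg(a)}{N}=-\frac1d .
$$
Since $\inv_{\infty_Z}(D)\in\frac1d\Z/\Z$, this forces $\gcd(s,d)=1$.

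\textit{Condition (3).} Let $\fl\neq\fp_Z$ be a nonzero prime of $B$. By (D2), the action of $\cO$ on $V_\fl(\rho|_B)$
gives a homomorphism of $Z_\fl$-algebras $D\otimes_ZZ_\fl\to\Mat_{ds}(Z_\fl)$. By Lemma \ref{lemEmb}, $\inv_\fl(D)$ is
killed by $s$. It is also killed by $d$, so it is $0$.
\end{proof}

\begin{prop}\label{propFinite}
Let $r$ be admissible for $D$, and let $\cO$ be an $A$-order in $D$. There are a finite field $k$ and an embedding of
$\F_q$-algebras $\psi\colon\cO\to\twist{k}$ such that $\psi|_A$ is a Drinfeld module of rank $r$ and characteristic $\fp$.
\end{prop}
\begin{proof}
Replacing $\cO$ by $B\cO$, we may assume that $B\subseteq\cO$. As the class group of $B$ is finite, some positive power of
$\fp_Z$ has a generator $b$. Put
$$
E=\F_q(b),\qquad m=[Z:E]=\dim_{\F_q}B/bB,\qquad N=mds,\qquad k=\F_{q^N},
$$
and make $\Delta_N$ an $E$-algebra by $b\mapsto\pi$. The only zero of $b$ in $Z$ is $\fp_Z$, and the only pole is
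$\infty_Z$. So both places have local degree $m$ over $E$. By (C1) and (C4), the class $s[\Delta_N\otimes_EZ]$ has
invariants $1/d$ at $\fp_Z$, $-1/d$ at $\infty_Z$, and $0$ elsewhere. By (3), (4) and (C2), it equals $s[D]$. Hence Lemma
\ref{lemEmb} gives an embedding of $E$-algebras $D\to\Delta_N\subset\ls{k}{\tau^{-1}}$.

The ring $B$ is the integral closure of $\F_q[b]$ in $Z$, so $\cO$ is a finitely generated $\F_q[b]$-module. Therefore some
nonzero $g\in\F_q[\pi]$ satisfies $\cO g\subseteq\twist{k}$. Conjugating as in Lemma \ref{lemConj}, we obtain an embedding
$\psi\colon\cO\to\twist{k}$. Since $\tau^N$ is central, we still have $\psi_b=\tau^N$. Thus $\psi|_B$ is a Drinfeld
$B$-module of rank $N/m=ds$. Its characteristic contains $b$, so it is $\fp_Z$. It follows that $\psi|_A$ has rank $eds=r$
and characteristic $\fp$.
\end{proof}

\section{Reduction and lattices}\label{sRed}

Let $K\supseteq\F_q$ be an algebraically closed field with a non-archimedean absolute value, valuation ring $R$ and maximal
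ideal $\cM$. A bar over a twisted polynomial denotes reduction modulo $\cM$. Note that nonzero elements algebraic over
$\F_q$ have absolute value $1$. Fix a nonconstant $a\in A$, and call a Drinfeld module $\phi$ over $K$ \textit{stable} if
$\phi_a\in\twist{R}$ and $\deg_\tau\bar\phi_a>0$. Part (1) of the next lemma is found in \cite[Lem.~3.3]{Gekeler83}.

\begin{lem}\label{lemRed}
Let $\phi$ be stable, of rank $r$ and characteristic $\fp$.
\begin{enumerate}
\item $\End(\phi)\subseteq\twist{R}$, and $\bar\phi$ is a Drinfeld module of characteristic $\fp$. Let $\bar r$ be its rank.
\item $[\End^\circ(\phi):F]$ divides $r-\bar r$.
\item If $\bar r<r$, then $\phi$ is not isotrivial.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\phi_a=\sum_{i=0}^Ng_i\tau^i$ with $g_N\neq0$, and choose $j\geq1$ with $\abs{g_j}=1$.

(1) Call $h\in\twist{R}$ \textit{primitive} if $\bar h\neq0$. Products of primitive elements are primitive. Write a nonzero
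endomorphism as $ch$ with $c\in K^\times$ and $h$ primitive, and write $c^{-1}\phi_ac=c'h'$ in the same way. The relation
$\phi_ach=ch\phi_a$ becomes $c'h'h=h\phi_a$, so $\abs{c'}=1$. Hence the coefficient $c^{q^j-1}g_j$ of $c^{-1}\phi_ac$ lies
in $R$, and so does $c$. In particular $\phi(A)\subseteq\twist{R}$, and $\bar\phi$ is a Drinfeld module. The constant terms
of $\phi(A)$ form a finite field, on which reduction is injective, so the characteristic is unchanged.

(2) Reduction induces a homomorphism of $F$-algebras $\End^\circ(\phi)\to\End^\circ(\bar\phi)$, which is injective because
its source is a division algebra. By Proposition \ref{propLocal}, both $r$ and $\bar r$ are admissible for
$\End^\circ(\phi)$. Apply Lemma \ref{lemCong}.

(3) If $\phi$ is isotrivial, there is $c\in K^\times$ such that all $c^{1-q^i}g_i$ are algebraic over $\F_q$. Taking $i=j$
gives $\abs{c}=1$, and then taking $i=N$ gives $\abs{g_N}=1$. So $\bar r=r$.
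\end{proof}

We now go in the opposite direction and raise the rank. Let $k\supseteq\F_q$ be a finite field, and let $C$ be the completed
algebraic closure of $\ls{k}{t^{-1}}$, so that $\abs{t}>1$. Let $R$ and $\cM$ now refer to $C$. We use two basic facts of
non-archimedean analysis \cite[Ch.~2]{Goss}: a nonconstant entire function on $C$ is surjective, and it is determined up to
a constant factor by its zeros and their multiplicities. The following is a case of the construction in
\cite[\S7]{Drinfeld74}, applied to a lattice from \cite[\S6.2]{Papikian}.

\begin{lem}\label{lemLattice}
Let $\cO$ be an $A$-order in $D$, and let $\psi\colon\cO\to\twist{k}$ be an embedding of $\F_q$-algebras such that
$\psi|_A$ is a Drinfeld module of rank $r'$ and characteristic $\fp$. There is an embedding $\phi\colon\cO\to\twist{R}$
with $\bar\phi=\psi$ such that $\phi|_A$ is a Drinfeld module of rank $r'+[D:F]$ and characteristic $\fp$.
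\end{lem}
\begin{proof}
Put $\La=\{\psi_u(t)\mid u\in\cO\}\subset C$. For $u\neq0$ we have $\abs{\psi_u(t)}=\abs{t}^{q^{\deg_\tau\psi_u}}>1$. Hence
$\La$ is a free left $\cO$-module of rank one, and since $k$ is finite, every disc contains only finitely many of its
points. The product
$$
e_\La(x)=x\prod_{0\neq\lambda\in\La}\Bigl(1-\frac{x}{\lambda}\Bigr)
$$
is therefore an entire function with zero set $\La$. It is $\F_q$-linear, being the limit of the corresponding products
over the finite subspaces $\{\lambda\in\La\mid\abs{\lambda}\leq n\}$. All $1/\lambda$ lie in $\cM$, so $e_\La$ is a unit of
$\tps{R}$ with constant term $1$ and reduction $1$. Define
$$
\phi_u=e_\La\psi_ue_\La^{-1}\in\tps{R}.
$$
Then $\phi$ is an embedding of $\F_q$-algebras which reduces to $\psi$ and has the same constant terms. It suffices to show
that, for $u\neq0$, the series $\phi_u$ is a polynomial with
\begin{equation}\label{eqDeg}
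\deg_\tau\phi_u=\deg_\tau\psi_u+\dim_{\F_q}\cO/u\cO,
\end{equation}
since for $u\in A$ the right side equals $(r'+[D:F])\deg(u)$.

Let $\tau^h$ be the lowest power of $\tau$ in $\psi_u$, and let $\La'=\psi_u^{-1}(\La)\supseteq\La$. The map $\psi_u$ is
surjective on $C$ and injective on $\La$, so there is an exact sequence
$$
0\longrightarrow\ker\psi_u\longrightarrow\La'/\La\longrightarrow\La/\psi_u(\La)\longrightarrow0 .
$$
Here $\ker\psi_u$ has dimension $\deg_\tau\psi_u-h$ over $\F_q$, and $\La/\psi_u(\La)\cong\cO/u\cO$. Thus
$W=e_\La(\La')\cong\La'/\La$ is a finite $\F_q$-subspace of $C$, and $P(x)=\prod_{w\in W}(x-w)^{q^h}$ is an element of
$\twist{C}$ whose degree in $\tau$ is the right side of \eqref{eqDeg}. The entire functions $e_\La(\psi_u(x))$ and
$P(e_\La(x))$ both vanish exactly on $\La'$, with multiplicity $q^h$. So $e_\La\psi_u=cPe_\La$ for some $c\in C^\times$,
that is, $\phi_u=cP$.
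\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sProof}

\subsection{From $\phi$ to the conditions}
Let $\phi$ be non-isotrivial of rank $r$ and characteristic $\fp$ over $K=\oK$, and let $D=\End^\circ(\phi)$. By
Proposition \ref{propLocal}, $r$ is admissible for $D$. It remains to prove that $[D:F]<r$.

Fix a nonconstant $a\in A$. After conjugating $\phi$ by a scalar, we may assume that $\phi_a=\sum_{i=0}^Ng_i\tau^i$ has
$g_N=1$. As $\phi$ is not isotrivial, some element of $\phi(A)$ has a coefficient $t$ which is transcendental over $\F_q$.
Take an absolute value on $\F_q(t)$ with $\abs{t}>1$ and extend it to $K$, first by the Gauss norm along a transcendence
basis and then to the algebraic closure. By Lemma \ref{lemRed} (1), $\phi$ is not stable. Since $g_N=1$ and $g_0$ is
algebraic over $\F_q$, this means that
$$
\mu=\max_{1\leq i\leq N}\abs{g_i}^{1/(q^i-1)}>1 .
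$$
The group $\abs{K^\times}$ is divisible, so there is $c\in K$ with $\abs{c}=1/\mu$. The coefficients of $c^{-1}\phi_ac$ are
$c^{q^i-1}g_i$. Hence $c^{-1}\phi c$ is stable, and its reduction has rank $\bar r<r$ because $\abs{c^{q^N-1}}<1$. By Lemma
\ref{lemRed} (2), $[D:F]\leq r-\bar r<r$. \qed

\subsection{From the conditions to $\phi$}\label{ssConstr}
Assume (1)--(4), and let $\cO$ be any $A$-order in $D$. The integer $r'=r-[D:F]$ is positive, hence admissible by Lemma
\ref{lemCong}. Proposition \ref{propFinite} gives $\psi\colon\cO\to\twist{k}$ with $\psi|_A$ of rank $r'$, and Lemma
\ref{lemLattice} lifts it to $\phi\colon\cO\to\twist{C}$. The Drinfeld module $\phi|_A$, which we also denote by $\phi$, is
stable of rank $r$ and characteristic $\fp$, and its reduction has rank $r'$. By Lemma \ref{lemRed} (3) it is not
isotrivial. The algebra $\End_C(\phi)\otimes_AF$ contains $D$, and by Lemma \ref{lemRed} (2) its dimension divides
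$r-r'=[D:F]$. So it equals $D$.

Let $K\subset C$ be the field generated over $\F_q$ by the coefficients of $\phi(\cO)$. It is finitely generated, because
$\cO$ is a finitely generated $\F_q$-algebra. The inclusions
\begin{equation}\label{eqIncl}
\phi(\cO)\subseteq\End_K(\phi)\subseteq\End_{\oK}(\phi)\subseteq\End_C(\phi)
\end{equation}
show that $\phi$, viewed over $K$, still has $\End^\circ(\phi)\cong D$. This completes the proof of Theorem
\ref{thmA}. \qed

\subsection{Endomorphism rings}
To prove Theorem \ref{thmB}, we keep the notation of \S\ref{ssConstr} and show that the inclusions \eqref{eqIncl} are
equalities; cf.\ \cite[Prop.~3.8]{Gekeler83}. Let $w\in\End_C(\phi)$. Since $w\in D$, we have $\phi_aw=\phi_u$ for some
$u\in\cO$ and some nonzero $a\in A$. Identify the residue field of $C$ with the subfield $\ok\subset C$. By Lemma
\ref{lemRed} (1), $w$ has a reduction $\bar w\in\twist{\ok}$, and $\psi_a\bar w=\psi_u$. Hence
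$$
\phi_a\,we_\La=\phi_ue_\La=e_\La\psi_u=e_\La\psi_a\bar w=\phi_a\,e_\La\bar w ,
$$
and so $we_\La=e_\La\bar w$. Evaluating at $t\in\La$ gives $\bar w(t)\in\La$, say $\bar w(t)=\psi_v(t)$ with $v\in\cO$. As
$t$ is transcendental over $\ok$, we get $\bar w=\psi_v$. Therefore $w=e_\La\psi_ve_\La^{-1}=\phi_v$. \qed

\begin{rem}
The criterion from which Theorem \ref{thmA} is deduced in \cite{Papikian} now follows as a corollary. By Propositions
\ref{propLocal} and \ref{propFinite} and Lemma \ref{lemCong}, conditions (1)--(4) hold if and only if $D$ embeds into
$\End^\circ(\psi)$ for a Drinfeld module $\psi$ of characteristic $\fp$ over a finite field whose rank $r'$ satisfies
$r'<r$ and $r'\equiv r\pmod{[D:F]}$.
\end{rem}

\begin{thebibliography}{OvdP88}

\bibitem[DP12]{DevicPink}
A.~Devic and R.~Pink, \emph{Adelic openness for Drinfeld modules in special characteristic}, J. Number Theory \textbf{132}
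(2012), 1583--1625.

\bibitem[Dri74]{Drinfeld74}
V.~G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. (N.S.) \textbf{94(136)} (1974), 594--627.

\bibitem[Dri77]{Drinfeld77}
V.~G. Drinfeld, \emph{Elliptic modules. II}, Mat. Sb. (N.S.) \textbf{102(144)} (1977), 182--194.

\bibitem[Gek83]{Gekeler83}
E.-U. Gekeler, \emph{Zur Arithmetik von Drinfeld-Moduln}, Math. Ann. \textbf{262} (1983), 167--182.

\bibitem[Gek91]{Gekeler91}
E.-U. Gekeler, \emph{On finite Drinfeld modules}, J. Algebra \textbf{141} (1991), 187--203.

\bibitem[Gos96]{Goss}
D.~Goss, \emph{Basic structures of function field arithmetic}, Ergeb. Math. Grenzgeb. (3), vol.~35, Springer, 1996.

\bibitem[Hay79]{Hayes}
D.~R. Hayes, \emph{Explicit class field theory in global function fields}, Studies in algebra and number theory, Academic
Press, 1979, pp.~173--217.

\bibitem[OvdP88]{OortvdPut}
F.~Oort and M.~van der Put, \emph{A construction of an abelian variety with a given endomorphism algebra}, Compositio Math.
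\textbf{67} (1988), 103--120.

\bibitem[Pap26]{Papikian}
M.~Papikian, \emph{Endomorphism algebras of Drinfeld modules in special characteristic}, preprint, 2026, arXiv:2611.30299.

\bibitem[Pin06]{PinkII}
R.~Pink, \emph{The Galois representations associated to a Drinfeld module in special characteristic. II: Openness},
J. Number Theory \textbf{116} (2006), 348--372.

\bibitem[Rei75]{Reiner}
I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Yu95]{Yu95}
J.-K. Yu, \emph{Isogenies of Drinfeld modules over finite fields}, J. Number Theory \textbf{54} (1995), 161--171.

\bibitem[Yu03]{YuST}
J.-K. Yu, \emph{A Sato--Tate law for Drinfeld modules}, Compositio Math. \textbf{138} (2003), 189--197.

\bibitem[Yu12]{CFYu}
C.-F. Yu, \emph{Embeddings of fields into simple algebras: generalizations and applications}, J. Algebra \textbf{368}
(2012), 1--20; arXiv:1105.2895.

\bibitem[Zyw16]{Zywina}
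D.~Zywina, \emph{The Sato--Tate law for Drinfeld modules}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2185--2222;
arXiv:1110.4098.

\end{thebibliography}

\end{document}
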